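\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\sd}{\bigtriangleup}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cQ}{\mathcal{Q}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\De}{D_{\operatorname{even}}}

\title{Set families: restricted distances via private elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Let $f_D(n)$ be the largest number of subsets of an $n$-element set whose pairwise Hamming distances all belong to $D$. Dong, Gao, Liu, Ouyang, and Zhou found the asymptotics of $f_D(n)$ for every progression $D = \{sd, (s+1)d, \dots, td\}$, and thereby settled a conjecture of Huang, Klurman, and Pohoata. We give a short proof of their theorem from first principles. The upper bounds follow from one recursion, valid for every finite $D$, which replaces the Frankl--Wilson theorem, the Deza--Erd\H{o}s--Frankl theorem, and the case analysis built on them. In the lower bounds, one random permutation replaces Keevash's theorem on the existence of designs. The only remaining ingredient is R\"{o}dl's packing theorem, of which we include a proof.
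\end{abstract}

\section{Introduction} \label{sec:intro}

Many classical theorems bound the size of a set family in terms of the intersection sizes that occur in it, among them those of Deza, Erd\H{o}s, and Frankl~\cite{DEF} and of Frankl and Wilson~\cite{FW}. Coding theory suggests the parallel question for symmetric differences. Given a finite set $D$ of positive integers, call a family $\cF$ of subsets of $[n] \eqdef \{1, \dots, n\}$ a \emph{$D$-distance family} if $|A \sd B| \in D$ for all distinct $A, B \in \cF$. We write $f_D(n)$ for the largest size of such a family, and $\De$ for the set of even elements of $D$.

\subsection{Distances in a homogeneous arithmetic progression}

Kleitman's isodiametric theorem~\cite{Kle} gives $f_D(n)$ exactly when $D = [t]$. Huang, Klurman, and Pohoata~\cite{HKP} found the order of magnitude for $D = \{2s+1, \dots, 2t\}$ and conjectured the leading coefficient. Their conjecture is a special case of the following result of Dong, Gao, Liu, Ouyang, and Zhou.

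\begin{theorem}[{\cite[Theorem 1.1]{DGLOZ}}] \label{thm:main}
    Fix positive integers $d$ and $s \le t$, and let $D = \{sd, (s+1)d, \dots, td\}$. Put
    \[
    (g, k, r) \eqdef \begin{cases}
        \bigl( d/2, \ t, \ t-s+1 \bigr) \qquad &\text{if $d$ is even}, \\
        \bigl( d, \ \lfloor t/2 \rfloor, \ \lfloor t/2 \rfloor - \lceil s/2 \rceil + 1 \bigr) \qquad &\text{if $d$ is odd},
    \end{cases}
    \]
    and let $c = 2$ if $dst$ is odd and $c = 1$ otherwise. Then, as $n \to \infty$,
    \[
    f_D(n) = \bigl( c + o(1) \bigr) \cdot \frac{\binom{n/g}{r}}{\binom{k}{r}} = \bigl( c + o(1) \bigr) \cdot \prod_{\ell \in \De} \frac{2n}{\ell}.
    \]
\end{theorem}

The two expressions agree because, for either parity of $d$,
\begin{equation} \label{eq:even}
    \De = \{ 2gj \colon k - r < j \le k \}.
\end{equation}

The upper bounds are proved in~\cite{DGLOZ} by using the Frankl--Wilson theorem to confine most of the family to one or two layers of the cube, and then applying the Deza--Erd\H{o}s--Frankl theorem to each layer. When $dt$ is odd and $s$ is even this loses a factor of $2$, which is recovered by a case analysis based on the structural part of the latter theorem. The lower bounds use R\"{o}dl's packing theorem~\cite{Rodl}. For odd $dst$ they also use Keevash's existence theorem for designs~\cite{Kee} and a matching theorem for linear hypergraphs~\cite{AKS,KR}.

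We know of no other proof of the whole of Theorem~\ref{thm:main}. Zhu and Tian~\cite{ZT} recently treated the case $d = 2$, over any alphabet and with a sharper error term; they too reduce to a layer and appeal to Keevash's theorem. Zhao and Ge~\cite{ZG} gave a spectral proof of upper bounds in terms of $|\De|$, which in general do not have the leading coefficient of Theorem~\ref{thm:main}.

\subsection{A recursion for arbitrary distance sets}

The upper bounds become easier once the arithmetic structure of $D$ is forgotten. We prove the following stronger statement.

\begin{theorem} \label{thm:upper}
    Let $n, \lambda$ be positive integers and $D \subseteq [\lambda - 1]$. Let $c_D = 2$ if $D$ has more odd elements than even ones, and $c_D = 1$ otherwise. Then
    \[
    f_D(n) \le c_D \cdot \prod_{\ell \in \De} \Bigl( \frac{2n}{\ell} + \lambda^{\lambda} \Bigr).
    \]
\end{theorem}

The progression $\{sd, \dots, td\}$ has more odd terms than even ones exactly when $d, s, t$ are all odd. So Theorem~\ref{thm:upper} contains every upper bound in Theorem~\ref{thm:main}.

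The idea is to delete the largest even distance $\ell$ and the largest odd distance \emph{at the same time}. Call an element of a member $A$ private if it lies in no member at either of these two distances from $A$. By definition, neither distance occurs among the members that have a given element as a private one. We show that few members have fewer than $\ell/2$ private elements (Claim~\ref{clm:few}), and so, by double counting, the deletion costs a factor of about $2n/\ell$.

The devices that we combine with this definition are standard. The double counting is in the manner of the Johnson bound~\cite{Joh}. The choice of the set $C$ in Claim~\ref{clm:few} is the usual way to find a spread link~\cite{ALWZ,KZ}, and exchanging a set for another with the same kernel is the basic move of the delta-system method~\cite{DEF,Kup}.

For the lower bounds we keep the known constructions. The use of packings is from~\cite{HKP}, and the blow-up and the union of two packings are from~\cite{DGLOZ}. Our only change is to obtain the second packing from the first by a random relabeling (Lemma~\ref{lem:second}), which makes designs unnecessary.

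\paragraph{Paper organization.} Sections~\ref{sec:lower} and~\ref{sec:upper} contain the lower and the upper bounds in Theorem~\ref{thm:main}, respectively. R\"{o}dl's theorem, which is quoted in both~\cite{HKP} and~\cite{DGLOZ}, is proved in Section~\ref{sec:rodl}; a reader willing to quote it too may skip that section. Section~\ref{sec:remark} records two more consequences of Theorem~\ref{thm:upper}.

\section{Proof of the lower bounds in \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}} \label{sec:lower}

An \emph{$(m, k, r)$-packing} is a family of $k$-subsets of $[m]$, any two of which share fewer than $r$ elements. In the next two statements, $1 \le r \le k$ are fixed and $m \to \infty$.

\begin{theorem}[R\"{o}dl~\cite{Rodl}] \label{thm:rodl}
    There is an $(m, k, r)$-packing with $\bigl(1 - o(1)\bigr) \binom{m}{r} \big/ \binom{k}{r}$ members.
\end{theorem}

\begin{lemma} \label{lem:second}
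    For every $(m, k, r)$-packing $\cP$ there is an $(m, k, r)$-packing $\cQ$ with $|\cQ| \ge \bigl(1 - O(1/m)\bigr) |\cP|$ such that $|A \cap B| \le r$ for all $A \in \cP$ and $B \in \cQ$.
\end{lemma}

\begin{proof}[Proof of the lower bounds assuming Theorem~\ref{thm:rodl} and Lemma~\ref{lem:second}]
    If $r = 0$, then $s = t$ and $dst$ is odd, and the family $\{\varnothing, [sd]\}$ suffices. Suppose that $r \ge 1$, put $m \eqdef \lfloor n/g \rfloor - 1$, and take $\cP$ from Theorem~\ref{thm:rodl}. To \emph{blow up} a family on $[m+1]$, replace the points by disjoint $g$-subsets of $[n]$; this multiplies all distances by $g$. Every distance in an $(m, k, r)$-packing has the form $2j$ with $k - r < j \le k$. By~\eqref{eq:even}, the blow-up of $\cP$ is therefore a $D$-distance family, which settles the case $c = 1$.

    If $c = 2$, then $g = d$, $s = 2(k-r) + 1$, and $t = 2k + 1$. Take $\cQ$ from Lemma~\ref{lem:second} and form
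    \[
    \cP \cup \bigl\{ B \cup \{m+1\} \colon B \in \cQ \bigr\}.
    \]
    A distance between the two parts equals $2k + 1 - 2|A \cap B|$ for some $A \in \cP$ and $B \in \cQ$, so it lies in $\{s, \dots, t\}$. Hence the blow-up is a $D$-distance family, and it has $|\cP| + |\cQ| \ge \bigl(2 - o(1)\bigr)|\cP|$ members.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
    Let $\pi$ be a uniformly random permutation of $[m]$. For $A, B \in \cP$, a union bound over the $(r+1)$-subsets of $A$ and of $B$ gives
    \[
    \PP\bigl( |A \cap \pi(B)| > r \bigr) \le \binom{k}{r+1}^2 \Big/ \binom{m}{r+1} = O(m^{-r-1}).
    \]
    Obtain $\cQ$ from the packing $\pi(\cP)$ by discarding each set that shares more than $r$ elements with a member of $\cP$. As $|\cP| \le \binom{m}{r}$, each $\pi(B)$ is discarded with probability $O(1/m)$. So $\EE|\cQ| \ge \bigl(1 - O(1/m)\bigr)|\cP|$.
\end{proof}

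\section{Proof of the upper bounds in \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}} \label{sec:upper}

We deduce Theorem~\ref{thm:upper} from the following recursion. Note that $f_{\varnothing}(n) = 1$.

\begin{lemma} \label{lem:rec}
    Let $D \subseteq [\lambda - 1]$ have largest even element $\ell$. Obtain $D'$ from $D$ by deleting $\ell$ and, if there is one, the largest odd element. Then
    \[
    f_D(n) \le \Bigl( \frac{2n}{\ell} + \lambda^{\lambda} \Bigr) \cdot f_{D'}(n).
    \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Lemma~\ref{lem:rec}]
    After $|\De|$ applications of the lemma we are left with a set $D^*$ of odd numbers, and it remains to check that $f_{D^*}(n) \le c_D$. If $c_D = 1$, then $D^*$ is empty. In any case $f_{D^*}(n) \le 2$, since two sets whose sizes have the same parity are at even distance.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
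    Write $M \eqdef f_{D'}(n)$, and let $\cF$ be a largest $D$-distance family on $[n]$. Taking symmetric differences with a fixed member preserves distances, so we may suppose that $\varnothing \in \cF$. Then every member has fewer than $\lambda$ elements.

    Say that $A, B \in \cF$ are \emph{far} if $|A \sd B| \in D \setminus D'$, that is, if their distance is the largest element of $D$ of its parity. A subfamily with no far pair has at most $M$ members. Call $x \in A$ a \emph{private element} of $A$ if $x$ lies in no member of $\cF$ that is far from $A$.

    For each $x \in [n]$, the members having $x$ as a private element include no far pair, so there are at most $M$ of them. Summing over $x$, we see that at most $\frac{2n}{\ell} M$ members have $\ell/2$ or more private elements. The next claim, summed over $0 \le j < \lambda$, shows that there are at most $\lambda^{\lambda} M$ other members.

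    \begin{claim} \label{clm:few}
        Let $\cG$ consist of the $j$-element members of $\cF$ with fewer than $\ell/2$ private elements. Then $|\cG| \le \lambda^j M$.
    \end{claim}

    \begin{poc}
        Suppose that $\cG \ne \varnothing$. Write $\cG_C \eqdef \{A \in \cG \colon C \subseteq A\}$, and choose $C \subseteq [n]$ maximizing $\lambda^{|C|} |\cG_C|$. Then $|C| \le j$, and comparing $C$ with $\varnothing$ gives $|\cG| \le \lambda^j |\cG_C|$. Comparing $C$ with $C \cup \{x\}$ shows that each $x \notin C$ lies in at most $|\cG_C|/\lambda$ members of $\cG_C$.

        Let $A \in \cG_C$, and let $B \in \cF$ be far from $A$. Since $|B| < \lambda$, some $A' \in \cG_C$ contains no element of $B \setminus C$. As $|A'| = |A|$ and $A' \cap B = C \cap B$, we have
        \[
        |A' \sd B| = |A \sd B| + 2 \bigl| (A \setminus C) \cap B \bigr|.
        \]
        The left side is positive, so it belongs to $D$. But $|A \sd B|$ is the largest element of $D$ of its parity, and hence $B$ is disjoint from $A \setminus C$.

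        Thus, for every $A \in \cG_C$, all elements of $A \setminus C$ are private, and so $|A \setminus C| < \ell/2$. The distances within $\cG_C$ are therefore smaller than $\ell$, and they are even because $\cG_C$ is uniform. So $\cG_C$ has no far pair, and $|\cG_C| \le M$.
    \end{poc}

    Altogether $|\cF| \le \frac{2n}{\ell} M + \lambda^{\lambda} M$, as required.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:rodl}}{Theorem 2.1}} \label{sec:rodl}

We claim no new idea in this section. The method is R\"{o}dl's nibble~\cite{Rodl} (see also~\cite{Spe} and~\cite[Section 4.7]{AS}), organized around approximate independence in the spirit of Pippenger and Spencer~\cite{PS} and of Kahn~\cite{Kahn}.

If $k = r$, take all $k$-subsets of $[m]$. Otherwise, consider the hypergraph on $V \eqdef \binom{[m]}{r}$ with an edge $\binom{A}{r}$ for each $k$-set $A \subseteq [m]$. Every edge has $h \eqdef \binom{k}{r} \ge 2$ vertices, every vertex lies in $N \eqdef \binom{m-r}{k-r}$ edges, and two distinct vertices lie in at most $\binom{m-r-1}{k-r-1} = o(N)$ common edges. Packings correspond to matchings, so we need a matching with $\bigl(1 - o(1)\bigr)|V|/h$ edges.

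Fix $\veps > 0$, and put
\[
T \eqdef \lceil \veps^{-2} \rceil, \qquad q_i \eqdef e^{-\veps i}, \qquad p_i \eqdef \veps q_i^{1-h} / N \qquad (0 \le i \le T).
\]
All limits below are taken as $m \to \infty$ with $\veps$ fixed; in particular $p_i \to 0$. Start with $V_0 \eqdef V$. In round $i = 0, \dots, T-1$, select each edge contained in $V_i$ independently with probability $p_i$, and obtain $V_{i+1}$ from $V_i$ by deleting the vertices of all selected edges. For $S \subseteq V$, let $Y_{i,S}$ be the number of edges contained in $V_i$ that meet $S$. Then
\begin{equation} \label{eq:survive}
    \PP(S \subseteq V_{i+1}) = \EE \bigl[ \mathbf{1}_{S \subseteq V_i} \cdot (1 - p_i)^{Y_{i,S}} \bigr].
\end{equation}

\begin{claim} \label{clm:indep}
    For fixed $0 \le i \le T$ and $j \ge 1$, we have $\PP(S \subseteq V_i) = q_i^j + o(1)$, uniformly over $j$-sets $S \subseteq V$.
\end{claim}

\begin{poc}
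    We induct on $i$, for all $j$ at once. The case $i = 0$ is trivial, so assume the claim for some $i < T$. For $v \in V$, let $X_v$ count the edges $E \ni v$ with $E \setminus \{v\} \subseteq V_i$. All but $o(N^2)$ ordered pairs of edges through $v$ meet only in $v$. The induction hypothesis for sets of sizes $h - 1$ and $2h - 2$ therefore gives
    \[
    \EE [X_v] = \bigl( q_i^{h-1} + o(1) \bigr) N, \qquad \EE [X_v^2] = \bigl( q_i^{2h-2} + o(1) \bigr) N^2.
    \]
    By Chebyshev's inequality, $p_i X_v \to \veps$ in probability, uniformly in $v$. Whenever $S \subseteq V_i$, we have $Y_{i,S} = \sum_{v \in S} X_v - o(N)$, since only $o(N)$ edges meet $S$ more than once. So, outside an event of probability $o(1)$, the condition $S \subseteq V_i$ implies that $(1 - p_i)^{Y_{i,S}} = e^{-\veps j} + o(1)$. The random variable in~\eqref{eq:survive} lies in $[0, 1]$, and hence $\PP(S \subseteq V_{i+1}) = q_i^j e^{-\veps j} + o(1) = q_{i+1}^j + o(1)$.
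\end{poc}

\emph{Keep} a selected edge if it meets no other edge selected in the same round. Edges selected in different rounds are disjoint, so the kept edges form a matching. By~\eqref{eq:survive} and Claim~\ref{clm:indep}, an edge $E$ is selected and kept in round $i$ with probability
\[
\EE \bigl[ \mathbf{1}_{E \subseteq V_i} \cdot p_i (1 - p_i)^{Y_{i,E} - 1} \bigr] \ge p_i \cdot \PP(E \subseteq V_{i+1}) = \frac{e^{-\veps h} \veps q_i + o(1)}{N}.
\]
There are $N|V|/h$ edges, and $\sum_{i < T} \veps q_i \ge \int_0^{\veps T} e^{-x} \, dx \ge 1 - e^{-1/\veps}$. The expected size of the matching is thus at least
\[
\Bigl( e^{-\veps h} \bigl( 1 - e^{-1/\veps} \bigr) - o(1) \Bigr) \cdot \frac{|V|}{h}.
\]
Since $\veps$ can be taken arbitrarily small, Theorem~\ref{thm:rodl} follows, and with it Theorem~\ref{thm:main}. \qed

\section{Concluding remarks} \label{sec:remark}

Theorem~\ref{thm:upper} also yields the asymptotic bound on binary $t$-codes in~\cite[Theorem 1.4]{DGLOZ}. Fix a $t$-element set $D \ne \{2, 4, \dots, 2t\}$. If $D$ has an odd element, then $f_D(n) = O(n^{t-1})$. Otherwise $c_D = 1$ and $\prod_{\ell \in D} (\ell/2) \ge (t-1)! \, (t+1)$. Either way, $f_D(n) \le \bigl( \frac{t}{t+1} + o(1) \bigr) \binom{n}{t}$.

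Next, if the pairwise intersection sizes in a $k$-uniform family lie in $L \subseteq \{0, \dots, k-1\}$, then its distances lie in $\{2(k - a) \colon a \in L\}$. By Theorem~\ref{thm:upper}, the family has at most $\prod_{a \in L} \bigl( \frac{n}{k - a} + O_k(1) \bigr)$ members. This recovers the Deza--Erd\H{o}s--Frankl bound~\cite{DEF} up to lower-order terms.

Theorem~\ref{thm:upper} is not tight for every $D$. For example, $f_D(n) \le n + 2$ for the non-homogeneous progressions of~\cite[Theorem 1.2]{DGLOZ}, however many even terms they have.

\end{document}
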